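\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\pws}[1]{[\![#1]\!]}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sel}{Sel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Selmer group Chabauty without halving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a shorter proof of Stoll's theorem that $5y^2 = 4x^p + 1$ has only
  three rational points for the primes $7 \le p \le 53$ (under GRH when $p \ge 23$),
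  which solves $x^5 + y^5 = z^p$ for these exponents.
  One congruence for the logarithm replaces the local constancy estimates, the halving
  algorithm and all machine computation in the $2$-adic Jacobian. It also proves
  a product formula conjectured by Stoll. A computation in $\Q(2^{1/p})$
  is still needed. For nine of the thirteen exponents, including all the
  unconditional ones, we reduce it to the parity of the class number.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In~\cite{Sto17}, Stoll gives a criterion that determines the rational points on a
curve from a Selmer group of its Jacobian~$J$. The main Diophantine theorem
of that paper says that
\[ C \colon 5y^2 = 4x^p + 1 \]
has no rational points besides $\infty$ and $(1, \pm 1)$ for primes $7 \le p \le 53$,
assuming the Generalized Riemann Hypothesis (GRH) for $p \ge 23$.
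Dahmen and Siksek~\cite{DS14} had treated $p = 7$ and $p = 19$ by the classical
method of Chabauty. We know of no proof for the whole range other than Stoll's,
which has four steps.

\begin{enumerate}[1.]\addtolength{\itemsep}{5pt}
  \item Prove the criterion \cite[\S2]{Sto17}. \\[0.5ex]
        It asks for the classes in $J(\Q_2)/2J(\Q_2)$ that occur when
        points of a residue disk are divided by powers of~$2$.
  \item Reduce each disk to finitely many points \cite[\S3]{Sto17}. \\[0.5ex]
        This takes a series of estimates in the formal group of the N\'eron model.
  \item Halve these points in~$J(\Q_2)$ \cite[\S\S5 and~8]{Sto17}. \\[0.5ex]
        An algorithm on Mumford representations is developed for the purpose
        and run separately for each exponent.
  \item Compare the result with the Selmer group. \\[0.5ex]
        This is a machine computation of class groups and $S$-units in $\Q(2^{1/p})$.
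\end{enumerate}

Nearly all of the length lies in Steps 2 and~3, and we remove both.
Instead of dividing a given point by~$2$, we attach a point $Q_H \in J(\Q_2)$
to every polynomial $1 + 2H$. Its image under the descent map is a value
of $1 + 2H$, and its logarithm is read off from
\[ \log(1 + 2H) \equiv 2(H + H^2) \bmod 4 . \]
The one class for which halving was needed then comes from solving
$H + H^2 \equiv T \bmod 2$, so from $H = T + T^2 + T^4 + \cdots$.
This treats all exponents and all powers of~$2$ at once.

The method goes back to McCallum~\cite{McC94} and to Poonen and
Stoll~\cite{PS14}, whose version already uses logarithms. The closest earlier
work is Stoll's paper~\cite[\S2]{Sto19} on the curves $y^2 = x^{2g+1} + h(x)^2$.
There the divisors cut out by $x^d = 2$ and $x^d = 4$ are used to generate the image
of the logarithm, as input to a numerical algorithm. They are the analogues of our~$Q_H$
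for monomials~$H$. What we add is the congruence for arbitrary~$H$ and the
closed formulas that follow from it.

Section~\ref{S:key} proves the general criterion \cite[Theorems 2.1 and~2.6]{Sto17}
in a few lines. Its original proof is already short, and we only condense it by
a known device. The simplification we claim is in Sections \ref{S:disk} and~\ref{S:GFE},
which prove the Diophantine theorem. They do not depend on Section~\ref{S:key},
on the Mordell-Weil theorem or on any lemma of~\cite{Sto17}.

They do quote the outcome of Step~4, which is the source of the bound~$53$ and of GRH.
In Section~\ref{S:units} we go further and replace this step by a hand calculation
that needs only an odd class number. This succeeds except for $p = 29, 31, 41, 43$.
For these four exponents we still rely on Stoll's computation, which we have not repeated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

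\section{The criterion} \label{S:key}

Let $i \colon C \to A$ be a morphism from a variety to an abelian variety over
a number field~$k$. Fix a prime~$p$ and put $k_p = k \otimes_\Q \Q_p$.
We have the natural maps
\[ A(k) \xrightarrow{\;\pi\;} A(k)/pA(k) \xrightarrow{\;\delta\;} \Sel_p A
        \xrightarrow{\;\sigma\;} A(k_p)/pA(k_p) . \]
Here $\delta$ is injective, and the composition is the restriction of the quotient
map~$\pi_p$ on~$A(k_p)$. For $Y \subseteq A(k_p)$, let $q(Y)$ be the set of all $\pi_p(Q)$
with $Q \in A(k_p)$ and $p^n Q \in Y$ for some $n \ge 0$.

\begin{theorem}[Stoll] \label{T:key}
  Let $X \subseteq C(k_p)$ be a subset and $\Gamma \subseteq A(k)$ a subgroup such that
  \begin{enumerate}[\upshape(1)]
    \item $\ker \sigma \subseteq \delta(\pi(\Gamma))$, and
    \item $q(i(X) + \Gamma) \cap \im(\sigma) \subseteq \pi_p(\Gamma)$.
  \end{enumerate}
  Then for each $P \in X \cap C(k)$, some positive multiple of~$i(P)$ lies in~$\Gamma$.
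\end{theorem}

We choose a maximal exponent, as in \cite[Proposition~6.2]{PS14} and~\cite[\S2]{Sto19}.

\begin{proof}
  Otherwise $i(P)$ has infinite order in the finitely generated group $A(k)/\Gamma$,
  so there is a largest~$n$ such that $p^n Q \in i(P) + \Gamma$ for some $Q \in A(k)$.
  By~(2), $\pi_p(Q - \gamma) = 0$ for some $\gamma \in \Gamma$.
  By~(1), $Q - \gamma \in \Gamma + pA(k)$. So $n$ was not the largest.
\end{proof}

\begin{corollary}[Stoll]
  Assume in addition that $k = \Q$, that $i$ embeds a smooth projective curve~$C$ in its
  Jacobian~$A$ with base point $P_0 \in X \cap C(\Q)$, and that $\Gamma = A(\Q)_\tors$.
  Let $X$ lie in a residue disk of a regular model; if $p = 2$ and $A(\Q)[2] \neq 0$,
  let its points be congruent modulo~$4$. Then $X \cap C(\Q) = \{P_0\}$.
\end{corollary}

\begin{proof}
  For $P \in X \cap C(\Q)$, the point $i(P)$ is torsion. By the N\'eron mapping
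  property it lies in the kernel of reduction modulo~$p$, and modulo~$4$ in the
  exceptional case. The first kernel is a pro-$p$ group, torsion free for odd~$p$,
  and the second is torsion free. So $i(P) = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The classes coming from a disk} \label{S:disk}

From now on, $C$ is the curve $5y^2 = 4x^l + 1$ with $l = 2g+1 \ge 7$,
$J$ is its Jacobian and $P_0 = (1,1)$. Put
\[ \lambda = 2^{1/l}, \qquad L = \Q(\lambda), \qquad L_2 = \Q_2(\lambda), \qquad
   \theta = -\lambda^{-2}, \qquad \tau = \frac{1}{\theta - 1} = \frac{-\lambda^2}{1 + \lambda^2} . \]
Then $\theta$ is a root of $4x^l + 1$ and generates~$L_2$.
So this polynomial is irreducible over~$\Q_2$, and $J(\Q_2)[2] = 0$.
We write $R^\square = R^\times/(R^\times)^2$ for a ring~$R$, and $v_2$ for the $2$-adic valuation.

We use two standard tools. The first is the descent map \cite{Sch95,Sto01}.
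For a field $k \supseteq \Q$, this is a homomorphism
$\mu \colon J(k) \to (L \otimes k)^\square$ with kernel~$2J(k)$, compatible with
extension of~$k$. On the class of a $k$-rational divisor $\sum n_P P$ of degree zero
that avoids the Weierstrass points, its value is $\prod (x(P) - \theta)^{n_P}$.
All its values have square norm. For $k = \Q$ they have even valuation
at the primes not dividing~$10l$.

The second is the abelian logarithm; see \cite{MP12} or \cite[\S\S4--5]{PS14}.
With $t = x - 1$, the forms $\omega_j = t^{j-1}\,dt/y$ for $1 \le j \le g$ are a basis
of the regular differentials. The map
\[ \log_J \colon J(\Q_2) \longrightarrow T\Q_2[T]/(T^{g+1}), \qquad
   Q \longmapsto \sum_{j=1}^g \Bigl(\int_0^Q \omega_j\Bigr) T^j \]
is a continuous homomorphism whose kernel is the torsion subgroup.
Within a residue disk, the integrals are computed termwise.
(Substituting $2y+1$ for~$y$ shows that $C$ has good reduction at~$2$.)
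Congruences between logarithms are meant coefficientwise, with terms beyond~$T^g$ dropped.

\medskip

We first describe the disks. There is no point in~$C(\Q_2)$ with $x \in 2\Z_2$,
since $5y^2 \not\equiv 1 \bmod 8$. The points with $x \in \Z_2^\times$ are, up to the sign of~$y$,
\[ \varphi(t) = \bigl(1 + t, (1 + 4w)^{1/2}\bigr), \qquad
   w = \frac{(1+t)^l - 1}{5} \in t\Z_2[t], \]
with $t \in 2\Z_2$. Since $\binom{2n}{n}$ is even for $n \ge 1$, we have on this disk
\begin{equation} \label{E:y}
  1/y = \sum_{n \ge 0} \binom{2n}{n} (-w)^n \in 1 + 2t\Z_2\pws{t} .
\end{equation}
In particular, $\varphi(t)$ makes sense for all $t \in \overline{\Q}_2$ with $|t| < 1$.
If $v_2(x) < 0$, then $1 + x^{-l}/4$ is a square, and hence so is~$5x$.
The remaining points are therefore $\infty$ and
\[ \psi(s) = \Bigl(5s^{-2},\; 2 \cdot 5^g s^{-l} \bigl(1 + s^{2l}/(4 \cdot 5^l)\bigr)^{1/2}\Bigr),
   \qquad 0 \neq s \in 2\Z_2 . \]

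For $H \in T\Z_2[T]$, factor $1 + 2H = \prod_\nu (1 - t_\nu T)$ over~$\overline{\Q}_2$.
Then $|t_\nu| < 1$, and we define
\[ Q_H = \sum_\nu [\varphi(t_\nu) - P_0] \in J(\Q_2) . \]

\begin{lemma} \label{L:QH}
  We have $\mu(Q_H) = 1 + 2H(\tau)$ and $\log_J Q_H \equiv 2(H + H^2) \bmod 4$.
\end{lemma}

\begin{proof}
  The first claim holds because $(1 + t_\nu - \theta)/(1 - \theta) = 1 - t_\nu \tau$.
  For the second, put $m_n = \sum_\nu t_\nu^n/n$. Then
  \[ \sum_{n \ge 1} m_n T^n = -\log(1 + 2H) \equiv 2(H + H^2) \bmod 4 , \]
  so all $m_n$ lie in~$2\Z_2$. By~\eqref{E:y}, the coefficient of~$T^j$ in $\log_J Q_H$
  is $m_j + \sum_{n > j} a_n m_n$ with $a_n \in 2\Z_2$. This is congruent to~$m_j$ modulo~$4$.
\end{proof}

\begin{lemma} \label{L:divide}
  Let $R \in J(\Q_2)$ and $n \ge 0$. If $\log_J R \equiv 2^{n+1}(H + H^2) \bmod 2^{n+2}$,
  then $R = 2^n Q$ for some $Q \in J(\Q_2)$ with $\mu(Q) = 1 + 2H(\tau)$.
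\end{lemma}

\begin{proof}
  The image of~$\log_J$ is a compact group, hence a $\Z_2$-module.
  The vectors $\frac12 \log_J Q_{T^j} \equiv T^j + T^{2j} \bmod 2$, for $1 \le j \le g$,
  form a unitriangular matrix modulo~$2$. So the image contains every vector with
  coefficients in~$2\Z_2$. By Lemma~\ref{L:QH}, we can therefore write
  $\log_J R = 2^n \log_J(Q_H + 2R')$ with $R' \in J(\Q_2)$.
  Now $R - 2^n(Q_H + 2R')$ is torsion, thus of odd order, and can be absorbed into~$R'$.
  Take $Q = Q_H + 2R'$.
\end{proof}

Let $Z \subseteq L_2^\square$ consist of the classes
\[ z_1 = 1 + 2\tau^g, \qquad z_2 = 1 + 2\tau, \qquad z_3 = 1 + 2\sum_{1 \le 2^k \le g} \tau^{2^k} . \]

\begin{proposition} \label{P:disk}
  Let $R = [\psi(s) - \infty]$ or $R = [\varphi(t) - P_0]$, where $s, t \in 2\Z_2$ are nonzero.
  Then $R = 2^n Q$ for some $n \ge 0$ and some $Q \in J(\Q_2)$ with $\mu(Q) \in Z$.
\end{proposition}

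\begin{proof}
  At infinity we have
  \[ \psi^*\omega_j = -5^{1-g} s^{2(g-j)} (5 - s^2)^{j-1}
                      \bigl(1 + s^{2l}/(4 \cdot 5^l)\bigr)^{-1/2}\,ds . \]
  The series lies in $\Z_2\pws{s^2/2}$. Its constant term is odd for $j = g$ and
  zero otherwise. Integration introduces only odd denominators, so
  $\log_J R \equiv sT^g \bmod 2s$. Lemma~\ref{L:divide} with $H = T^g$ gives~$z_1$.

  If $v_2(t) = 1$, then $R = Q_{-tT/2}$, so $\log_J R \equiv 2(T + T^2) \bmod 4$.
  Taking $H = T$ gives~$z_2$.

  If $v_2(t) \ge 2$, then $t^m/m \in 2t\Z_2$ for $m \ge 2$, so
  $\log_J R \equiv tT \bmod 2t$ by~\eqref{E:y}.
  The polynomial $H = \sum_{1 \le 2^k \le g} T^{2^k}$ satisfies
  $H + H^2 \equiv T \bmod (2, T^{g+1})$. This gives~$z_3$, with $n = v_2(t) - 1$.
\end{proof}

To compare with~\cite{Sto17}, we expand these classes in powers of~$\lambda$.

\begin{corollary} \label{C:explicit}
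  In $L_2^\square$ we have
  \[ z_1 = 1 + \lambda^{2l-1}, \quad
     z_2 = 1 + \frac{\lambda^{l+2}}{1 + \lambda^2}
         = \prod_{\substack{0 < n < l \\ n \text{ even}}} (1 + \lambda^{l+n}), \quad
     z_3 = \prod_{\substack{0 < n < l \\ v_2(n) \text{ odd}}} (1 + \lambda^{l+n}) . \]
  The unique halves of the two points $[\varphi(\pm 4) - P_0]$ both have image~$z_3$ under~$\mu$.
\end{corollary}

\begin{proof}
  Let $\calO = \Z_2[\lambda]$. The elements of $1 + 4\lambda\calO$ are squares, so
  $h \mapsto 1 + 2h = 1 + \lambda^l h$ induces a homomorphism
  $\lambda\calO/2\lambda\calO \to L_2^\square$. Modulo $2\lambda = \lambda^{l+1}$, we have
  $\tau^g \equiv \lambda^{l-1}$, and $\tau^{2^k}$ is the sum of the~$\lambda^n$ with $0 < n < l$
  and $2^{k+1} \mid n$. So $\lambda^n$ occurs $v_2(n)$ times in $\sum_k \tau^{2^k}$.
  The last statement is the case $v_2(t) = 2$ of the preceding proof.
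\end{proof}

\begin{remark}
  As $1 + \lambda^{l+n}$ is a square for $n > l$, this proves the product formula of
  \cite[Conjecture~8.6]{Sto17}. The second expression printed there appears to be a misprint:
  it equals $3 - 2\lambda^2$, whose norm is not a square in~$\Q_2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An application to $x^5 + y^5 = z^p$} \label{S:GFE}

\begin{proposition} \label{P:crit}
  Let $S$ be a subgroup of~$L^\square$ containing $\mu(J(\Q))$. Assume that
  \begin{enumerate}[\upshape(1)]
    \item the map $S \to L_2^\square$ is injective, and
    \item its image is disjoint from~$Z$.
  \end{enumerate}
  Then $C(\Q) = \{\infty, (1,1), (1,-1)\}$.
\end{proposition}

\begin{proof}
  After a sign change of~$y$ if necessary, a further rational point yields a point
  $R = 2^n Q$ as in Proposition~\ref{P:disk} that lies in~$J(\Q)$.
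  By~(1), we have $J(\Q) \cap 2J(\Q_2) = 2J(\Q)$. Halves in~$J(\Q_2)$ are unique, so
  $2^{n-1}Q, \ldots, 2Q, Q$ are all rational. This contradicts~(2).
\end{proof}

Now let $l = p$ be a prime with $7 \le p \le 53$. Then $p^2 \nmid 2^p - 2$,
so $(X+2)^p - 2$ is Eisenstein at~$p$. Both $2$ and~$p$ are thus totally ramified in~$L$,
and an element of square norm has even valuation at the primes above them. Therefore
\begin{equation} \label{E:unram}
  \mu(J(\Q)) \subseteq L(\{5\}, 2),
\end{equation}
the group of square classes with even valuation at all primes not dividing~$5$.

The following is the output of the machine computation in \cite[\S8]{Sto17},
which assumes GRH when $p \ge 23$.
\begin{quote}
  $(*)$ For each prime $7 \le p \le 53$, the group of classes in $L(\{5\}, 2)$
  whose image in $(L \otimes \Q_5)^\square$ lies in $\mu(J(\Q_5))$ satisfies (1) and~(2).
\end{quote}
The set tested there, called~$Z'$, consists of $z_1$, $z_2$ and the images of the halves of
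$[\varphi(\pm 4) - P_0]$. It equals~$Z$ by Corollary~\ref{C:explicit}.

\begin{theorem}[Stoll] \label{T:main}
  Let $7 \le p \le 53$ be prime, and assume GRH if $p \ge 23$.
  The rational points of $5y^2 = 4x^p + 1$ are $\infty$, $(1,1)$ and $(1,-1)$.
  Every solution of $x^5 + y^5 = z^p$ in coprime integers has $xyz = 0$.
\end{theorem}

\begin{proof}
  By~\eqref{E:unram}, Proposition~\ref{P:crit} applies to the group in~$(*)$.
  For any odd prime~$p$, the first assertion implies the second, by a result of Dahmen
  and Siksek \cite[Lemma~3.1 and Proposition~3.3]{DS14}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Doing without the Selmer group computation} \label{S:units}

This section is a supplement to the proof just given. For
\[ p \in \{7, 11, 13, 17, 19, 23, 37, 47, 53\} \]
we derive Theorem~\ref{T:main} without~$(*)$, using only that $L$ has odd class number.
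The class number is known by computation to be~$1$ for all these~$p$, under GRH when
$p \ge 23$; see \cite[\S7]{Sto17} and, for $p \le 47$, the earlier report~\cite{GA08}.

In \cite[\S7]{Sto17}, Stoll combines class number parity with Hilbert reciprocity
for $\lambda - 1$ and $1 + \lambda^3$ to study $y^2 = 4x^p + 1$.
We follow this idea. The twist by~$5$ calls for more elements, which we obtain
from Aurifeuille's factorization of $1 + 4X^4$.

Write $(\ ,\ )$ for the quadratic Hilbert symbol of~$L_2$. The next lemma extends
\cite[Lemma~7.5]{Sto17}; its proof is the classical one for explicit reciprocity laws,
compare \cite[Chapter~XII]{AT}.

\begin{lemma} \label{L:symbol}
  Let $U \in 1 + X\Z[X]$ and write $XU'/U = \sum_m c_m X^m$. Then
  \[ (U(\lambda), 1 + \lambda^{p+n}) = (-1)^{c_{p-n}} \qquad\text{for $0 < n < p$.} \]
\end{lemma}

\begin{proof}
  Put $e_i = 1 - \lambda^i$. This is a square for $i > 2p$, and $1 + \lambda^{p+n}$
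  has the same square class as~$e_{p+n}$. Modulo $X^{2p+1}$, the polynomial~$U$ is a product
  of integral powers of the $1 - X^i$. So we may take $U = 1 - X^i$, and must show that
  $(e_i, e_{p+n})$ is $(-1)^i$ if $i \mid p - n$ and is~$1$ otherwise.

  Since $\lambda$ and~$2$ have the same square class, $(-\lambda^i, e_j)$ equals the
  symbol $(-2^i, Ne_j)$ over~$\Q_2$. For $p < j < 2p$ this is~$1$, as $Ne_j = 1 - 2^j$ is
  a square. For $j = 2p$ it is $(-1)^i$, as $e_{2p} = -3$.
  Next, $e_i + \lambda^i e_j = e_{i+j}$ gives $(e_i/e_{i+j}, \lambda^i e_j/e_{i+j}) = 1$, that is,
  \[ (e_i, e_j) = (e_i, e_{i+j})\,(-\lambda^i, e_{i+j})\,(e_j, e_{i+j}) . \]
  This shows that $(e_i, e_j) = 1$ when both indices exceed~$p$. Hence the last factor can
  be dropped whenever $j > p$. Now iterate, starting from $j = p + n$.
  A factor $(-1)^i$ appears exactly when the second index takes the value~$2p$.
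\end{proof}

Let $\frp_0 = (1 + \lambda^2), \frp_1, \ldots, \frp_s$ be the primes of~$L$ above~$5$.
They are unramified, and $\frp_0$ has norm~$5$.
Let $u_1, \ldots, u_d \in 1 + \lambda\Z[\lambda]$ be prime to $\frp_1, \ldots, \frp_s$
and generate squares of ideals. Writing signs additively, define vectors in~$\F_2^d$ by
\[ a_j = \Bigl(\Bigl(\frac{u_i}{\frp_j}\Bigr)\Bigr)_{1 \le i \le d} \quad (1 \le j \le s), \qquad
   b_k = \bigl((u_i, z_k)\bigr)_{1 \le i \le d} \quad (k = 1, 2, 3) . \]

\begin{proposition} \label{P:recip}
  Assume that $L$ has odd class number, that $a_1, \ldots, a_s$ are linearly independent,
  and that their span contains none of $b_1, b_2, b_3$.
  Then $S = \mu(J(\Q))$ satisfies both conditions of Proposition~\ref{P:crit}.
\end{proposition}

\begin{proof}
  Let $\xi \in S$, and choose $\xi' \in \{\xi, 5\xi\}$ with even valuation at~$\frp_0$.
  Its norm is positive, so $\xi'$ is positive at the only real place of~$L$.
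  Also $(u_i, 5) = 1$, since $L_2(\sqrt{5})/L_2$ is unramified.
  The product formula for $u_i$ and~$\xi'$, together with~\eqref{E:unram}, gives
  \[ \bigl((u_i, \xi)\bigr)_{1 \le i \le d} = \sum_{j=1}^s v_{\frp_j}(\xi')\,a_j . \]
  So $\xi$ does not map to any~$z_k$. If $\xi$ is a square in~$L_2$, then all
  valuations of~$\xi'$ are even. Its norm is then a square, which forces $\xi' = \xi$.
  So $L(\sqrt{\xi})/L$ is unramified at every place, and $\xi$ is a square
  because the class number is odd.
\end{proof}

It remains to choose the~$u_i$. With $\varepsilon = \bigl(\frac{2}{p}\bigr)$
and $w_k = 1 + \lambda^k - \varepsilon\lambda^{(p+k)/2}$, we take
\[ u_1 = 1 - \lambda, \quad u_2 = 1 + \lambda^3, \quad u_3 = w_1, \quad
   u_4 = (1 + \lambda^2)w_3, \quad u_5 = w_5 . \]
For $p = 19$ we add $u_6 = (1 + \lambda)(1 + \lambda^5)(1 - \lambda + \lambda^6)$,
of norm $3 \cdot 33 \cdot 4851 = 3^4 \cdot 7^2 \cdot 11^2$.

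For $k = 1, 3, 5$, the element $w_k$ is the product of the two factors
$1 - \varepsilon(1 \pm \sqrt{-1})\lambda^{(k-p)/2}$, so
\[ Nw_k = \bigl|1 - \varepsilon(1 + \sqrt{-1})^p\,2^{(k-p)/2}\bigr|^2 = 1 + 2^k - 2^{(k+1)/2} . \]
Thus $u_1, \ldots, u_5$ have norms $-1, 9, 1, 25, 25$.
Above each prime~$\ell$ dividing some~$Nu_i$ there is exactly one prime of degree one.
The degree of the others is the order of $\ell$ modulo~$p$, which exceeds $v_\ell(Nu_i)$.
So each $u_i$ generates a square and is prime to $\frp_1, \ldots, \frp_s$.

\medskip

\emph{The vectors $b_k$.} By Corollary~\ref{C:explicit} and Lemma~\ref{L:symbol},
the entries of $b_1, b_2, b_3$ for $u_i = U(\lambda)$ are the parities of
\[ c_1, \qquad \sum_m c_m, \qquad \sum_m v_2(p - m)\,c_m , \]
where $m$ runs over the odd numbers below~$p$. The $c_m$ are additive over the factors of~$U$.
For odd $m < p$, a factor $1 \pm X^k$ contributes~$1$ modulo~$2$ exactly when $k \mid m$.
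The polynomial defining~$w_k$ contributes the same as $1 + X^k$, plus~$1$ when
$m \in (p+k)/2 + k\Z_{\ge 0}$. For~$u_6$, the odd $m < 19$ with $c_m$ odd are $5, 7, 9, 11$.

\medskip

\emph{The vectors $a_j$.} Modulo~$\frp_j$, write $\lambda = r\zeta^2$, where
$\zeta$ is a primitive $p$th root of unity and $r = \pm 2$ according as $p \equiv \pm 1 \bmod 4$.
Since $-\varepsilon r^{(p+1)/2} = 1 + r$ in~$\F_5$, the residues of $u_1, \ldots, u_5$ are
\begin{gather*}
  1 - r\zeta^2, \qquad 1 - r\zeta^6, \qquad (1 + \zeta)(1 + r\zeta), \\
  (1 - \zeta^4)(1 - \zeta^3)(1 + r\zeta^3), \qquad (1 - \zeta^5)(1 - r\zeta^5) .
\end{gather*}
A residue is a square if and only if its norm to~$\F_5$ is.
For $p = 7, 17, 23, 37, 47, 53$, the number~$5$ is a primitive root. Then $s = 1$, and
the norm of each factor $1 - c\zeta^n$ is $1 + c + \cdots + c^{p-1}$.
For the other three primes, the minimal polynomials of~$\zeta$ at
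$\frp_1, \ldots, \frp_s$ are
\begin{align*}
  p = 11: \quad & X^5 - X^4 - X^3 + X^2 - 2X - 1, \quad X^5 + 2X^4 - X^3 + X^2 + X - 1; \\
  p = 13: \quad & X^4 + X^3 - X^2 + X + 1, \quad X^4 + 2X^3 + X^2 + 2X + 1, \\
                & X^4 - 2X^3 - 2X + 1; \\
  p = 19: \quad & X^9 + X^8 - 2X^7 + X^6 - 2X^5 - 2X^4 - 2X^3 + 2X^2 - 1, \\
                & X^9 - 2X^7 + 2X^6 + 2X^5 + 2X^4 - X^3 + 2X^2 - X - 1 .
\end{align*}

We obtain the following table.
\[
  \begin{array}{r|l|lll}
     p & a_1, \ldots, a_s        & b_1    & b_2    & b_3    \\ \hline
     7 & 11110                   & 10100  & 11001  & 00111  \\
    11 & 11001,\ 00110           & 10100  & 10111  & 00101  \\
    13 & 01100,\ 11011,\ 10110   & 10100  & 00110  & 01001  \\
    17 & 00001                   & 10100  & 01001  & 11010  \\
    19 & 011011,\ 100100         & 101000 & 111110 & 011101 \\
    23 & 11110                   & 10100  & 10001  & 11100  \\
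    37 & 00001                   & 10100  & 00110  & 01000  \\
    47 & 11110                   & 10100  & 10001  & 00101  \\
    53 & 00001                   & 10100  & 01110  & 11011
  \end{array}
\]
In each row the $a_j$ are independent and no $b_k$ lies in their span.
Propositions \ref{P:recip} and~\ref{P:crit} now give Theorem~\ref{T:main}
for these nine exponents.

\begin{remark}
  For $p = 29, 31, 41$, the vectors~$a_j$ obtained from $u_1, \ldots, u_5$ are dependent,
  and for $p = 43$ we have $b_2 = a_1$. To avoid~$(*)$ in these cases by the same
  argument, one would have to find further elements~$u_i$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{McC94}

\bibitem[AT]{AT}
E.~Artin and J.~Tate, \emph{Class field theory}, W.~A.~Benjamin, 1968.

\bibitem[DS14]{DS14}
S.~R.~Dahmen and S.~Siksek, \emph{Perfect powers expressible as sums of two fifth or
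seventh powers}, Acta Arith. \textbf{164} (2014), 65--100; arXiv:1309.4030.

\bibitem[GA08]{GA08}
H.~Granzow and B.~Allombert, messages on the class number of $\Q(2^{1/n})$,
pari-users mailing list, August and September 2008.

\bibitem[McC94]{McC94}
W.~G.~McCallum, \emph{On the method of Coleman and Chabauty},
Math. Ann. \textbf{299} (1994), 565--596.

\bibitem[MP12]{MP12}
W.~McCallum and B.~Poonen, \emph{The method of Chabauty and Coleman},
Explicit methods in number theory, Panor. Synth\`eses \textbf{36},
Soc. Math. France, 2012, 99--117.

\bibitem[PS14]{PS14}
B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one
rational point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166; arXiv:1302.0061.

\bibitem[Sch95]{Sch95}
E.~F.~Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves},
J. Number Theory \textbf{51} (1995), 219--232.

\bibitem[Sto01]{Sto01}
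M.~Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves},
Acta Arith. \textbf{98} (2001), 245--277.

\bibitem[Sto17]{Sto17}
M.~Stoll, \emph{Chabauty without the Mordell-Weil group}, Algorithmic and experimental
methods in algebra, geometry, and number theory, Springer, 2017, 623--663;
arXiv:1506.04286, whose numbering we follow.

\bibitem[Sto19]{Sto19}
M.~Stoll, \emph{An application of ``Selmer group Chabauty'' to arithmetic dynamics},
arXiv:1912.05893.

\end{thebibliography}

\end{document}
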